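\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{open}{Open Problem}

\newcommand{\LL}{\mathsf{L}}
\newcommand{\LFD}{\mathsf{LFD}}
\newcommand{\QE}{\mathsf{E}}
\newcommand{\QD}{\mathsf{D}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\phi}{\varphi}

\title{Local Logics of Independence: Two Decidability Dichotomies}
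\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of functional dependence $\LFD$ is evaluated at single assignments of a fixed team, and is decidable. Its counterpart for independence is undecidable, because independence atoms can force a Cartesian product of three dimensions.

We determine how much independence a decidable local logic can contain, for two basic kinds of independence statements. For every set of saturated conditional independence statements, and more generally of join dependencies, we prove that $\LFD$ is decidable over the teams satisfying them if, and only if, the pairs of variables declared independent form a forest. The obstruction created by a long cycle is a tiling of the hyperbolic plane. For every set of marginal independence statements, we prove that the base logic without dependence atoms is decidable if, and only if, two explicit graph conditions hold. The same boundaries apply to the base logic when the independence statements are added to it as local atoms.
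\end{abstract}

\section{Introduction}

Dependence and independence of variables are properties of a \emph{team}, that is, of a set of assignments. Logics that evaluate formulae on whole teams, such as the independence logic of Gr\"adel and V\"a\"an\"anen \cite{GV}, have second-order expressive power. Baltag and van Benthem \cite{BB} proposed to keep the team fixed and to evaluate formulae at one of its assignments. Gr\"adel and P\"utzst\"uck \cite{GP} developed this into a family of \emph{local} logics, each adding certain atoms to a base logic $\LL$. The main facts on their satisfiability problems are the following.
\begin{itemize}
\item The extension $\LFD$ of $\LL$ by dependence atoms is decidable \cite{BB}, and is closely related to the guarded fragment \cite{BCK}.
\item Dependence atoms together with equality or inclusion atoms give an undecidable logic \cite{GP}.
\item Independence atoms alone already give an undecidable logic \cite{BB,GP}.
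\end{itemize}

The last result needs three mutually independent variables, which turn $\LL$ into a three-variable first-order logic \cite{Mad}. In applications one has a particular collection of independence statements, given for instance by a database schema or a graphical model, and it need not contain such a triple. The question is therefore \emph{which} collections are compatible with decidability.

Some cases have well-studied relatives. A product of two sets of single elements is harmless, as in the triguarded fragment \cite{KRS}; see also \cite{BMP} on cross products in guarded logics. In modal logic with the universal modality, the product of a graph with a set is decidable, while the product of two graphs is not \cite{GKWZ}. These results do not say what happens when many low-dimensional products overlap, and we know of no earlier classification of this kind.

In this paper we give such a classification for two kinds of statements. The first are the \emph{saturated} conditional independence statements, which mention all variables. They define Markov networks, and are known in database theory as multivalued dependencies. We treat them as a special case of join dependencies. Connect two variables if they are declared independent given all the others. We prove that $\LFD$ is decidable over the corresponding teams if this graph is a forest, and that otherwise even $\LL$ is undecidable (Theorem~\ref{thm:forest}). Triangles and squares are the familiar obstructions, but every longer cycle is one as well, since it forces a tiling of the hyperbolic plane.

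The second are the \emph{marginal} statements $X\perp Y$, whose local variants are the independence atoms of \cite{BB,GP}. Here the boundary is different, and is given by two forbidden patterns (Theorem~\ref{thm:marginal}). For example, any number of pairwise independent variables is decidable. The statements $xx'\perp y$ and $yy'\perp z$ together are also decidable, but adding $zz'\perp x$ makes the logic undecidable.

Our decision procedures use the method of quasimodels and runs from many-dimensional modal logic \cite{GKWZ}. For dependence atoms we follow the idea of \cite{BB} to change values only outside sets that are closed under dependence. The hyperbolic lower bound rests on a theorem of Aubrun, Barbieri and Moutot \cite{ABM}, which builds on work of Kari \cite{Kari}.

\section{Local logics with independence statements}

\subsection{Global and local independence}

We fix a finite set $V$ of variables, enumerated by $\bar v$. A \emph{team} is a nonempty set $T$ of assignments $s:V\to M$. The \emph{full team} is $M^V$. We write $s=_Xt$ if $s$ and $t$ agree on $X$, and $T(\bar x)$ for the set of values of $\bar x$ in $T$. The assignment $s[X\leftarrow t]$ agrees with $t$ on $X$ and with $s$ elsewhere. Unions of sets of variables are written by juxtaposition.

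Let $X,Y,Z\subseteq V$ be pairwise disjoint, with $X$ and $Y$ nonempty.
\begin{description}
\item[Local independence:] $\Ind_X(Y\mid Z)$ holds at $s\in T$ if for every $t\in T$ with $t=_Zs$ there is $u\in T$ with $u=_{XZ}s$ and $u=_Yt$.
\item[Global independence:] $T$ satisfies the \emph{statement} $X\perp_ZY$ if $\Ind_X(Y\mid Z)$ holds at every $s\in T$.
\end{description}
A statement is \emph{marginal} if $Z=\emptyset$, in which case we omit $Z$. It is \emph{saturated} if $XYZ=V$.

\begin{example}
Consider the team whose assignments are the columns of the following table.
\[
\begin{array}{c|cccccc}
x&0&0&1&1&0&2\\
y&0&1&0&1&2&2\\
z&0&0&0&0&1&1
\end{array}
\]
It satisfies the saturated statement $x\perp_zy$, but not the marginal statement $x\perp y$. The atom $\Ind_x(y)$ holds exactly at the assignments with $x=0$.
\end{example}

A \emph{join dependency} is a family $H$ of subsets of $V$, its \emph{components}, whose union is $V$. A team satisfies $H$ if it contains every assignment that agrees on each component with some member of the team \cite{AHV}. The saturated statement $X\perp_ZY$ is the join dependency $\{XZ,YZ\}$. Full teams satisfy all statements and all join dependencies.

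\subsection{The logics and their satisfiability problems}

\begin{definition}[\cite{BB,GP}]
The formulae of $\LL$ are given by
\[
\phi\ ::=\ R\bar x\ \mid\ \neg\phi\ \mid\ \phi\land\phi\ \mid\ \QE_X\phi ,
\]
where $R$ is a relation symbol and $X\subseteq V$. The logic $\LFD$ has in addition the atoms $D_Xy$. A \emph{model} consists of a relational structure and a team $T$ with values in it, and formulae are evaluated at assignments $s\in T$. The formula $\QE_X\phi$ holds at $s$ if $\phi$ holds at some $t\in T$ with $t=_Xs$. The atom $D_Xy$ holds at $s$ if every $t\in T$ with $t=_Xs$ has $t(y)=s(y)$.
\end{definition}

We put $\QD_X\phi:=\neg\QE_X\neg\phi$ and $\Box\phi:=\QD_\emptyset\phi$. The free variables of $\QE_X\phi$ and of $D_Xy$ are those in $X$. In a given model, the truth of a formula depends only on the values of its free variables.

Let $\Sigma$ be a set of statements and join dependencies. Then $\Sat(\LL,\Sigma)$ is the problem whether a given formula of $\LL$ is true at some assignment of a model whose team satisfies $\Sigma$. We define $\Sat(\LFD,\Sigma)$ likewise. For a set $\Delta$ of statements, $\LL[\Delta]$ is the extension of $\LL$ by the atoms $\Ind_X(Y\mid Z)$ and $\Ind_Y(X\mid Z)$ for each $X\perp_ZY$ in $\Delta$. This logic is interpreted over arbitrary teams.

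\subsection{Relativisation}

The next lemma shows that global assumptions and local atoms lead to the same decision problem, and that further assumptions never make the problem easier.

\begin{lemma}\label{lem:rel}
Let $\Delta$ be a set of statements that hold in all teams satisfying $\Sigma$. Then $\Sat(\LL,\Delta)$ reduces to satisfiability for $\LL[\Delta]$, and the latter reduces to $\Sat(\LL,\Sigma)$.
\end{lemma}

\begin{proof}
For the first reduction, add the conjunct $\Box\Ind_X(Y\mid Z)$ for each statement in $\Delta$.

For the second, take a new relation symbol $P$. Obtain $\phi^P$ from $\phi\in\LL[\Delta]$ by relativising all quantifiers to $P\bar v$, and by replacing each atom $\Ind_X(Y\mid Z)$ with
\[
\QD_{XZ}(\QE_{YZ}P\bar v\to\QE_{XYZ}P\bar v).
\]
Let $T'$ satisfy $\Sigma$, let $T$ consist of its members that satisfy $P\bar v$, and let $s\in T$. Since $T'$ satisfies $X\perp_ZY$, the $Y$-values of the assignments $t'\in T'$ that agree with $s$ on $XZ$ and satisfy $\QE_{YZ}P\bar v$ are exactly the $Y$-values of the assignments $t\in T$ with $t=_Zs$. So the displayed formula holds at $s$ in $T'$ just if the atom holds at $s$ in $T$. By induction the same is true of $\phi^P$ and $\phi$.

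Every team $T$ arises in this way from a full team $T'$. Hence $\phi$ is satisfiable if, and only if, $P\bar v\land\phi^P$ has a model satisfying $\Sigma$.
\end{proof}

\section{Saturated independence and join dependencies}

\subsection{The independence graph}

Throughout this section $\Sigma$ is a set of join dependencies. We say that $H\in\Sigma$ \emph{separates} two nonempty sets $C,C'\subseteq V$ if no component of $H$ meets both. Separated sets are disjoint.

\begin{definition}
The \emph{independence graph} $G(\Sigma)$ has the vertex set $V$, and an edge between $x$ and $y$ if some $H\in\Sigma$ separates $\{x\}$ and $\{y\}$.
\end{definition}

\begin{theorem}\label{thm:forest}
If $G(\Sigma)$ is a forest, then $\Sat(\LFD,\Sigma)$ is decidable, in nondeterministic doubly exponential time. If $G(\Sigma)$ has a cycle, then already $\Sat(\LL,\Sigma)$ is undecidable.
\end{theorem}

A \emph{move} is a nonempty set $C\subseteq V$ that cannot be split into two parts separated by a member of $\Sigma$. Two moves \emph{commute} if some member of $\Sigma$ separates them. No move commutes with itself.

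\begin{lemma}\label{lem:mix}
Let $T$ satisfy $\Sigma$ and let $s,t\in T$.
\begin{enumerate}
\item If some $H\in\Sigma$ separates $C$ and $C'$, and $s,t$ agree outside $CC'$, then $s[C\leftarrow t]\in T$.
\item The set of variables on which $s$ and $t$ differ has a partition into moves such that $s[U\leftarrow t]\in T$ for every union $U$ of these moves.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assignment $s[C\leftarrow t]$ agrees with $s$ on the components that miss $C$, and with $t$ on those that miss $C'$.

(2) We use induction on the size of this set. If it is empty or a move, there is nothing to prove. Otherwise it splits into separated parts $Y_1$ and $Y_2$. By (1), both assignments $s[Y_i\leftarrow t]$ are in $T$, so the induction hypothesis gives partitions of $Y_1$ and $Y_2$. If $U_i\subseteq Y_i$ are unions of parts, then $s[U_1\leftarrow t]$ and $s[U_2\leftarrow t]$ are in $T$. Applying (1) to these two gives $s[U_1U_2\leftarrow t]\in T$.
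\end{proof}

In particular, if $xy$ is an edge of $G(\Sigma)$, then every team satisfying $\Sigma$ satisfies $x\perp_{V\setminus xy}y$.

\subsection{Decidability: forests}

Assume that $G(\Sigma)$ is a forest. Then the \emph{commutation graph} on the moves is a forest too. Indeed, if $C$ and $C'$ commute, every variable in $C$ is adjacent to every variable in $C'$. Since $G(\Sigma)$ has no cycle of length four, a move with two or more variables commutes with at most one other move. So a cycle could contain only singleton moves, and these induce $G(\Sigma)$.

\paragraph{Quasimodels.}
Fix $\phi\in\LFD$. For a move $C$, put
\[
\langle C\rangle\chi\ :=\ \bigwedge_{v\in C}\neg D_{V\setminus C}\,v\ \land\ \QE_{V\setminus C}\,\chi .
\]
Let $\Phi$ be the least set that is closed under subformulae and contains all atoms $D_Xv$ and all formulae $\langle C_1\rangle\cdots\langle C_k\rangle\psi$, where $0\le k\le|V|$ and $\psi$ is a subformula of $\phi$. A move $C$ is \emph{active} in $\tau\subseteq\Phi$ if $\tau$ contains no atom $D_{V\setminus C}\,v$ with $v\in C$.

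A \emph{type} is a set $\tau\subseteq\Phi$ that respects the Boolean connectives and satisfies the following, for all subformulae $\QE_X\psi$ of $\phi$ and all atoms $D_Xv$.
\begin{itemize}
\item[(T1)] If $\psi\in\tau$, then $\QE_X\psi\in\tau$.
\item[(T2)] If $\QE_X\psi\in\tau$, then $\tau$ contains some $\langle C_1\rangle\cdots\langle C_k\rangle\psi$ with $k\ge0$ and all $C_i$ disjoint from $X$.
\item[(T3)] $D_Xv\notin\tau$ if, and only if, some move that contains $v$ and is disjoint from $X$ is active in $\tau$.
\end{itemize}

\begin{definition}
A \emph{quasimodel} for $\phi$ assigns to every move $C$ a family $\cP_C$ of nonempty sets of types, such that $\phi$ belongs to one of these types and the following hold for all $P\in\cP_C$.
\begin{itemize}
\item[(Q1)] The types in $P$ agree on all formulae that have no free variable in $C$. They also agree on the activity of each move that commutes with $C$.
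\item[(Q2)] If $\QE_{V\setminus C}\,\chi$ belongs to a type in $P$, then $\chi$ belongs to a type in $P$.
\item[(Q3)] For every move $C'$, each type in $P$ lies in some member of $\cP_{C'}$.
\item[(Q4)] For every move $C'$ commuting with $C$ there are $\cR\subseteq\cP_C$ and $\cK\subseteq\cP_{C'}$ such that $P\in\cR$, $\bigcup\cR=\bigcup\cK$, and every member of $\cR$ meets every member of $\cK$.
\end{itemize}
\end{definition}

By (Q1), the types in $P$ agree on the activity of $C$ itself. For fixed $V$, the number of formulae in $\Phi$ is linear in $|\phi|$. So a quasimodel, together with witnesses for (Q4), can be guessed and checked in doubly exponential time. It remains to show that quasimodels characterise satisfiability.

\begin{lemma}
If $\phi$ has a model satisfying $\Sigma$, then it has a quasimodel.
\end{lemma}

\begin{proof}
Associate with each $s\in T$ the set of formulae of $\Phi$ that are true at $s$. These sets are types. For (T2), apply Lemma~\ref{lem:mix}(2) to $s$ and a witness $t$, and change $s$ into $t$ one move at a time. Each step changes all variables of its move, so that move is active. For (T3), suppose that $t=_Xs$ and $t(v)\ne s(v)$, and let $C$ be the part of the partition that contains $v$. Then $s[C\leftarrow t]\in T$, so $C$ is active at $s$. The converse is clear.

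Let $\cP_C$ consist of the sets of types realised in the classes of $=_{V\setminus C}$. Then (Q2), (Q3) and the first half of (Q1) are immediate. Let $C$ and $C'$ commute. By Lemma~\ref{lem:mix}(1), each class of $=_{V\setminus CC'}$ is the product of its values on $C$ and its values on $C'$. This gives the second half of (Q1). The rows and columns of the product give $\cR$ and $\cK$ for (Q4).
\end{proof}

For the converse we fix a quasimodel. A sequence \emph{realises} a set $P$ if its entries lie in $P$ and every member of $P$ occurs infinitely often. The following is a form of the usual step-by-step construction of product frames \cite{GKWZ}.

\begin{lemma}\label{lem:matrix}
Let $\cR$ and $\cK$ be as in (Q4). Every sequence realising a member of $\cR$ is row $0$ of an $\N\times\N$ matrix whose rows realise members of $\cR$ and whose columns realise members of $\cK$.
\end{lemma}

\begin{proof}
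Let $(\tau_j)_{j\in\N}$ realise $R_0\in\cR$. Choose $R_i\in\cR$ for $i>0$, using each member of $\cR$ infinitely often. Choose $K_j\in\cK$ with $\tau_j\in K_j$, using each member of $\cK$ infinitely often. This is possible because $R_0\subseteq\bigcup\cK$ and every member of $\cK$ meets $R_0$.

Enumerate, each infinitely often, the tasks ``put $\tau$ into row $i$'' for $i>0$ and $\tau\in R_i$, and ``put $\tau$ into column $j$'' for $\tau\in K_j$. Every type in $\bigcup\cR=\bigcup\cK$ lies in infinitely many $R_i$ and in infinitely many $K_j$. So each task can be served at an unused position $(i,j)$ with $i>0$ and $\tau\in R_i\cap K_j$. Fill each remaining position with any member of $R_i\cap K_j$.
\end{proof}

\paragraph{Traces.}
The model will be part of a right-angled building \cite{Dav}, which we describe by traces \cite{DR}. A \emph{letter} is a pair $(C,i)$ of a move and a natural number. A \emph{trace} is a finite word, taken up to swapping neighbouring letters whose moves commute. Its positions are partially ordered by $a<b$ if $a$ precedes $b$ in every representative word. Its prefixes are the downward closed sets of positions.

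We identify a position with the prefix that it generates, and call this an \emph{event}. The move of an event is the move of its last letter. Events are ordered by the prefix relation, and a trace is identified with the set of its events. We use two standard facts.
\begin{itemize}
\item If an event covers another, their moves do not commute.
\item A finite set of events is a trace if, and only if, it is downward closed and any two of its events with non-commuting moves are comparable.
\end{itemize}

Let $\Gamma$ be the set of traces in which no event covers an event with the same move. For $g\in\Gamma$, let $\Max(g)$ be the set of moves of its maximal events. These commute pairwise, so there are at most two.

For $C\notin\Max(g)$, the \emph{$C$-panel with base $g$} consists of $g$ and the traces $g(C,i)$ for $i\in\N$. Every member of $\Gamma$ lies in exactly one $C$-panel. For commuting moves $C,C'\notin\Max(g)$, the \emph{square with base $g$} consists of the traces $gaa'$, where $a$ is empty or a letter with move $C$, and $a'$ is empty or a letter with move $C'$. Its rows are $C$-panels and its columns are $C'$-panels. Its \emph{inner} members are those in which neither $a$ nor $a'$ is empty.

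\begin{lemma}\label{lem:label}
There is a labelling $\lambda$ of $\Gamma$ by types such that the label of the empty trace contains $\phi$, and the labels on every $C$-panel realise a member of $\cP_C$.
\end{lemma}

\begin{proof}
Call the $C$-panel with base $g$ \emph{fresh} if $C$ commutes with no move in $\Max(g)$. The traces with one maximal event are exactly the members of fresh panels other than the base. The traces with two maximal events are exactly the inner members of squares. In both cases the panel or square is unique, and its base is shorter than the trace.

Label the empty trace by a type of the quasimodel that contains $\phi$. We treat the traces $g$ in order of length, and label the fresh panels and the squares with base $g$. Thus every trace is labelled once, before it is treated.

Suppose that the $C$-panel with base $g$ is not fresh, so $C$ commutes with some $C_0\in\Max(g)$. This panel is a row or column of a square whose base is $g$ without its maximal $C_0$-event. It has therefore been labelled already, and correctly.

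Now $\Max(g)$ is empty, a vertex, or an edge of the commutation forest. After deleting it, each remaining tree contains at most one neighbour of $\Max(g)$, that is, at most one move whose panel with base $g$ is not fresh. Take that move as the root of the tree. If there is none, take any move $C$ as the root, and use (Q3) to label its panel by a sequence that starts with $\lambda(g)$ and realises a member of $\cP_C$.

The squares with base $g$ correspond to the edges of the remaining trees. We go through these edges, moving away from the roots. At each edge the panel of the parent move is labelled, and the rest of the square is not. We label the rest by (Q4) and Lemma~\ref{lem:matrix}. This includes the panel of the child move.
\end{proof}

\paragraph{The model.}
An event $a$ of a trace in $\Gamma$ is itself a member of $\Gamma$. Call it \emph{legal} if its move is active in $\lambda(a)$. Let $\Gamma_0$ consist of the traces in $\Gamma$ all of whose events are legal.

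Let $a$ be a maximal event of $g\in\Gamma$, with move $C$. Then $g$ arises from $a$ by appending letters whose moves commute with $C$. By (Q1), $a$ is legal just if $C$ is active in $\lambda(g)$. Consequently:
\begin{itemize}
\item[$(*)$] Let $g\in\Gamma_0$. Every move in $\Max(g)$ is active in $\lambda(g)$. If $C$ is active in $\lambda(g)$, then the whole $C$-panel of $g$ lies in $\Gamma_0$.
\end{itemize}

For $v\in V$, let $g_v$ be the prefix of $g$ generated by the events whose move contains $v$. Define
\[
s_g(v):=(v,g_v)\qquad\text{and}\qquad T:=\{s_g\mid g\in\Gamma_0\}.
\]
Different members of a $C$-panel give assignments that differ exactly on $C$.

\begin{lemma}
The team $T$ satisfies $\Sigma$.
\end{lemma}

\begin{proof}
Let $H\in\Sigma$, and let $s$ be an assignment that agrees on each component $e\in H$ with $s_{g^e}$, where $g^e\in\Gamma_0$. Write $s(v)=(v,p_v)$, so that $p_v=(g^e)_v$ whenever $v\in e$. Put $g:=\bigcup_{v\in V}p_v$. We show that $g\in\Gamma_0$ and $s_g=s$.

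Call an event with move $C$ \emph{anchored} if it lies in $p_w$ for all $w\in C$. Suppose that an event $a$ with move $C$ lies in $g^e$ for some component $e$ that meets $C$. Then $a\in p_w$ for $w\in e\cap C$, and so $a\in g^{e'}$ for every component $e'$ that meets $e\cap C$. Since $C$ is a move, its variables are connected through the components of $H$. Repeating the argument shows that $a$ is anchored.

In particular, the events that generate $p_v$ are anchored. Now let an anchored event $b$ cover an event $a$. Their moves do not commute, so some $e\in H$ meets both. Then $b\in g^e$, hence $a\in g^e$, and hence $a$ is anchored. It follows that all events in $g$ are anchored.

Take two events in $g$ whose moves do not commute. Some $e\in H$ meets both moves, so both events lie in $g^e$ and are comparable. As $g$ is downward closed, it is a trace. Each of its events lies in some $g^e\in\Gamma_0$, so $g\in\Gamma_0$. Finally, the events of $g$ whose move contains $v$ lie in $p_v$ and include its generators. Hence $g_v=p_v$.
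\end{proof}

Suppose that $g,h\in\Gamma_0$ and $s_g=_Xs_h$. Both traces have the prefix $\bigcup_{v\in X}g_v$. It is reached from either of them by deleting maximal events whose moves are disjoint from $X$. Together with $(*)$ this gives:
\begin{itemize}
\item[$(**)$] If $s_g=_Xs_h$, then $g$ and $h$ are connected by steps within panels of active moves disjoint from $X$. By (Q1), the labels along this path agree on all formulae whose free variables lie in $X$.
\end{itemize}
Values are tagged by their variables. By $(**)$ we may therefore interpret the relation symbols so that an atom $R\bar x\in\Phi$ holds at $s_g$ just if it belongs to $\lambda(g)$.

\begin{lemma}
A subformula $\psi$ of $\phi$ holds at $s_g\in T$ if, and only if, $\psi\in\lambda(g)$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. Relational atoms and Boolean connectives are clear.

Let $D_Xv\in\lambda(g)$ and $s_h=_Xs_g$. The atom belongs to every label on the path given by $(**)$. By (T3) no move on this path contains $v$, so $s_h(v)=s_g(v)$. If $D_Xv\notin\lambda(g)$, then (T3) gives an active move $C$ that contains $v$ and is disjoint from $X$. By $(*)$, any other member of the $C$-panel of $g$ refutes $D_Xv$ at $s_g$.

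If $\QE_X\psi$ holds at $s_g$, with witness $s_h$, then $\psi\in\lambda(h)$. Hence $\QE_X\psi\in\lambda(g)$ by (T1) and $(**)$. Conversely, let $\QE_X\psi\in\lambda(g)$, and take $\langle C_1\rangle\cdots\langle C_k\rangle\psi\in\lambda(g)$ from (T2). Whenever $\langle C\rangle\chi$ belongs to the label of a trace in $\Gamma_0$, its $C$-panel lies in $\Gamma_0$ by $(*)$, and contains a trace whose label contains $\chi$ by (Q2). After $k$ such steps we reach $h\in\Gamma_0$ with $s_h=_Xs_g$ and $\psi\in\lambda(h)$.
\end{proof}

The empty trace belongs to $\Gamma_0$, so $\phi$ has a model satisfying $\Sigma$. This proves the first half of Theorem~\ref{thm:forest}.

\subsection{Undecidability: cycles}

A \emph{domino system} $\cD=(D,R_1,R_2)$ consists of a finite set of colours and two binary relations on it. A \emph{tiling} is a map $c:\N^2\to D$ such that $(c(p),c(p+e_j))\in R_j$ for all $p$ and for both unit vectors $e_j$. The existence of a tiling is undecidable \cite{Ber}.

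For triangles we use a classical three-variable encoding, which will be needed again in Section~\ref{sec:marg}. Let $\psi_\cD$ be the sentence
\[
\forall x\exists y\,Axy\ \land\ \forall y\exists x\,A'xy\ \land\ \forall x'\exists y\,Bx'y\ \land\ \forall y\exists x'\,B'x'y\ \land\ \forall x\forall x'\forall y\,\chi(x,x',y),
\]
in which $x,x',y$ range over three nonempty sorts. The formula $\chi$ says that exactly one of the atoms $C_dxx'$, $d\in D$, is true, and that for all $d\in D$
\begin{align*}
C_dxx'\land Axy&\to F_dx'y, & F_dx'y\land A'xy&\to\textstyle\bigvee_{(d,d')\in R_1}C_{d'}xx',\\
C_dxx'\land Bx'y&\to F'_dxy, & F'_dxy\land B'x'y&\to\textstyle\bigvee_{(d,d')\in R_2}C_{d'}xx'.
\end{align*}

\begin{lemma}\label{lem:three}
If $\psi_\cD$ has a model, then $\cD$ has a tiling. If $\cD$ has a tiling, then $\psi_\cD$ has a model in which all three sorts are $\N$.
\end{lemma}

\begin{proof}
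In a model, choose $a_0,a_1,\dots$ such that for each $m$ some $b$ satisfies $Aa_mb\land A'a_{m+1}b$. Choose $a'_0,a'_1,\dots$ in the same way for $B$ and $B'$. The colours of the pairs $(a_m,a'_n)$ form a tiling.

Given a tiling $c$, interpret $A$ and $B$ by equality, and $A'$ and $B'$ by $\{(n+1,n)\mid n\in\N\}$. Let $C_d(m,n)$, $F'_d(m,n)$ and $F_d(n,m)$ hold just if $c(m,n)=d$.
\end{proof}

\begin{proposition}
If $G(\Sigma)$ contains a triangle, then $\Sat(\LL,\Sigma)$ is undecidable.
\end{proposition}

\begin{proof}
Let $x,x',y$ form a triangle. Translate $\psi_\cD$ into $\LL$ by reading each quantifier $\exists v$ as $\QE_{V\setminus v}$. A tiling gives a model of the translation with the full team over $\N$.

Conversely, let the translation hold at $s$ in a team satisfying $\Sigma$. By Lemma~\ref{lem:mix}(1), changing one of the three variables does not affect the set of values to which another one can be changed. So the assignments reachable from $s$ by such changes form a product of three sets. The translation evaluates $\psi_\cD$ on these three sorts, and Lemma~\ref{lem:three} applies.
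\end{proof}

For longer cycles we use the right-angled Coxeter group
\[
W=\langle r_0,\dots,r_{n-1}\mid r_i^2,\ (r_ir_{i+1})^2\rangle,\qquad n\ge4,
\]
with indices modulo $n$. Let $W_J$ be the subgroup generated by the $r_j$ with $j\in J$. An index $i$ is a \emph{descent} of $g$ if $gr_i$ is shorter than $g$. The following facts are standard \cite{Dav}.
\begin{itemize}
\item $W_J\cap W_{J'}=W_{J\cap J'}$, and for every $g$ and $i$ exactly one of $g$ and $gr_i$ has the descent $i$.
\item An element $g\ne1$ has either one descent, or two descents $i$ and $i+1$. In the second case $gr_ir_{i+1}$ is shorter than $g$ by two.
\item For $n=4$, the group $W$ contains $\mathbb Z^2$. For $n\ge5$, it is the reflection group of a right-angled hyperbolic $n$-gon, and contains the fundamental group of a closed orientable surface of genus at least two.
\end{itemize}

The \emph{domino problem} of a finitely generated group asks whether the group has a colouring that avoids all translates of finitely many given finite patterns. It is undecidable for $\mathbb Z^2$ \cite{Ber}, and for the fundamental group of every closed orientable surface of genus at least two \cite{ABM}. It is then undecidable for $W$, since patterns in a subgroup constrain each coset separately.

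By taking the admissible colourings of a large ball as new colours, one can assume that all patterns concern neighbours in the Cayley graph \cite{ABJ}. So the following problem is undecidable: given a finite set $D$ and relations $R_0,\dots,R_{n-1}\subseteq D^2$, is there a map $c:W\to D$ with $(c(g),c(gr_i))\in R_i$ for all $g$ and $i$?

\begin{proposition}
If $G(\Sigma)$ contains a cycle of length $n\ge4$, then $\Sat(\LL,\Sigma)$ is undecidable.
\end{proposition}

\begin{proof}
Let $x_0,\dots,x_{n-1}$ be the cycle. Let $\Delta$ consist of the $n$ statements that $x_i$ and $x_{i+1}$ are independent given all other variables. By Lemmas~\ref{lem:mix} and~\ref{lem:rel}, it suffices to treat $\Sat(\LL,\Delta)$.

Write $\QE^i$ for $\QE_{V\setminus x_i}$. Given $D$ and the $R_i$, let $\phi$ say that the following hold at every assignment.
\begin{enumerate}
\item Exactly one of the atoms $C_d\bar v$, $d\in D$, is true.
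\item $\QE^iO_ix_i\land\QE^i\neg O_ix_i$, for every $i$.
\item For $(d,d')\notin R_i$, the formula $C_d\bar v\land O_ix_i\land\QE^i(C_{d'}\bar v\land\neg O_ix_i)$ is false. So is its variant with $O_i$ and $\neg O_i$ exchanged.
\end{enumerate}

Let $c$ be a solution. For $g\in W$, let $s_g$ map $x_i$ to the coset $gW_{\{j\mid j\ne i\}}$, and all other variables to a constant. Then $s_g$ and $s_h$ agree outside $\{x_j\mid j\in J\}$ just if $g^{-1}h\in W_J$. Since $W_{\{i,i+1\}}=\{1,r_i,r_{i+1},r_ir_{i+1}\}$, the team of all $s_g$ satisfies $\Delta$. Give $s_g$ the colour $c(g)$. Let $O_i$ hold of $s_g(x_i)$ if $r_i$ occurs an odd number of times in a word for $g$, which is well defined. This is a model of $\phi$.

Conversely, let $T$ be the team of a model of $\phi$ that satisfies $\Delta$. We define $f:W\to T$ such that, for all $g$ and $i$, the assignments $f(g)$ and $f(gr_i)$ agree outside $x_i$ and disagree on $O_ix_i$. It suffices to ensure this when $i$ is a descent of $g$. We choose $f(1)$ arbitrarily and proceed by length.
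\begin{itemize}
\item If $i$ is the only descent of $g$, obtain $f(g)$ from $f(gr_i)$ by (2).
\item If $g$ has the descents $i$ and $i+1$, put $h:=gr_ir_{i+1}$. Then $f(hr_i)$ and $f(hr_{i+1})$ differ from $f(h)$ only at $x_i$ and at $x_{i+1}$, respectively. By $\Delta$, the assignment that makes both changes is in $T$, and we take it as $f(g)$. Since $gr_i=hr_{i+1}$ and $gr_{i+1}=hr_i$, both requirements hold.
\end{itemize}
By (1) and (3), the colours of the assignments $f(g)$ form a solution.
\end{proof}

This completes the proof of Theorem~\ref{thm:forest}.

\section{Marginal independence}\label{sec:marg}

\subsection{Tame sets of statements}

Now let $\Sigma$ be a set of marginal statements. We assume that it is closed under exchanging the two sides and under passing to nonempty subsets of them. This does not change the class of teams. We write $X\perp Y$ to say that this statement belongs to $\Sigma$.

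\begin{definition}
For $y\in V$, let $B_y$ be the graph whose edges are the pairs of distinct variables $x,x'$ with $xx'\perp y$. Write $x\to y$ if $x$ lies on an edge of $B_y$. The set $\Sigma$ is \emph{tame} if
\begin{itemize}
\item[(i)] the relation $\to$ has no directed cycle, and
\item[(ii)] no graph $B_y$ contains a path between two variables $x,x'$ with $x\perp x'$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:marginal}
The problem $\Sat(\LL,\Sigma)$ is decidable if, and only if, $\Sigma$ is tame.
\end{theorem}

\subsection{Decidability: tame sets}

Let $\Sigma$ be tame. By (i) we can order $V$ linearly so that $x\to y$ implies $x<y$. If $X\perp Y$ and $|X|\ge2$, then $x\to y$ for all $x\in X$ and $y\in Y$. So, up to symmetry, every statement has the form $X\perp y$ with all members of $X$ below $y$. Let $\cX_y$ be the family of these sets $X$.

A \emph{wall} is a pair $w=(y,K)$, where $K\subseteq\bigcup\cX_y$ is a connected component of the hypergraph $\cX_y$. Put $\cX_w:=\{X\in\cX_y\mid X\subseteq K\}$. All members of $K$ are below $y$. By (ii), there are no $x,x'\in K$ with $x\perp x'$.

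\paragraph{Labels.}
Fix $\phi\in\LL$. Let $\Phi$ be its set of subformulae, and let $\Phi_S$ consist of those whose free variables lie in $S$. We define two notions by downward induction on $y$.
\begin{itemize}
\item A \emph{$y$-label} consists of a subset of $\Phi_y$ and, for each wall $w'=(z,K')$ with $y\in K'$, a set of $w'$-profiles restricted to $\{y\}$.
\item For a wall $w=(y,K)$, a \emph{$w$-profile} consists of a $y$-label and a set $p_X\subseteq\Phi_{Xy}$ for each $X\in\cX_w$. Its \emph{restriction} to $S\subseteq V$ keeps the $y$-label and those $p_X$ with $X\subseteq S$.
\end{itemize}
The induction is well founded because $y\in K'$ implies $y<z$.

A \emph{label} $\ell$ consists of a set $\tau(\ell)\subseteq\Phi$ and a set $Q_w(\ell)$ of $w$-profiles for every wall $w$. Its restriction $\ell\res S$ consists of $\tau(\ell)\cap\Phi_S$ and the sets $Q_w(\ell)\res S$ of restricted profiles. The \emph{$y$-label of $\ell$} consists of $\tau(\ell)\cap\Phi_y$ and the sets $Q_{w'}(\ell)\res\{y\}$ for the walls $w'=(z,K')$ with $y\in K'$. For $w=(y,K)$, the \emph{own $w$-profile} of $\ell$ consists of its $y$-label and the sets $\tau(\ell)\cap\Phi_{Xy}$ for $X\in\cX_w$. There are finitely many labels, and they can be computed from $\phi$.

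\begin{definition}
A \emph{certificate} for $\phi$ is a set $\Lambda$ of labels such that $\phi\in\tau(\ell)$ for some $\ell\in\Lambda$, and the following hold for all $\ell\in\Lambda$.
\begin{itemize}
\item[(C1)] The set $\tau(\ell)$ respects the Boolean connectives, and contains $\QE_S\psi\in\Phi$ whenever it contains $\psi$. For every wall $w$, the own $w$-profile of $\ell$ lies in $Q_w(\ell)$.
\item[(C2)] If $\QE_S\psi\in\tau(\ell)$, there is $\ell'\in\Lambda$ with $\ell'\res S=\ell\res S$ and $\psi\in\tau(\ell')$.
\item[(C3)] For every wall $w$, every $X\in\cX_w$ and every $\pi\in Q_w(\ell)$, there is $\ell'\in\Lambda$ with $\ell'\res X=\ell\res X$ whose own $w$-profile has the same restriction to $X$ as $\pi$.
\end{itemize}
\end{definition}

The existence of a certificate is decidable. So the following proposition proves one half of Theorem~\ref{thm:marginal}.

\begin{proposition}
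The formula $\phi$ has a model satisfying $\Sigma$ if, and only if, it has a certificate.
\end{proposition}

\begin{proof}
Given a model, we label each $s\in T$ as follows. The set $\tau(s)$ consists of the formulae of $\Phi$ that are true at $s$. For $w=(y,K)$, the set $Q_w(s)$ is defined by downward induction on $y$, and contains one profile for each $b\in T(y)$. Its $y$-label is that of any assignment mapping $y$ to $b$. Its set $p_X$ consists of the formulae of $\Phi_{Xy}$ that are true at the assignments which agree with $s$ on $X$ and map $y$ to $b$. Such assignments exist because $X\perp y$, and they are the witnesses for (C3). The restriction to $S$ of the label of $s$ depends only on the values of $s$ on $S$. Hence these labels form a certificate.

Conversely, let $\Lambda$ be a certificate. We build a sequence of assignments, each carrying a label from $\Lambda$, with values tagged by their variables. We maintain three invariants.
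\begin{itemize}
\item[(I1)] For each wall $w=(y,K)$, every assignment $t'$ but the first has an earlier \emph{$w$-parent} $t$ and an \emph{interface} $S\subseteq K$. We have $t'=_St$ and $Q_w(t')\res S=Q_w(t)\res S$, and the values of $t'$ on $K\setminus S$ occur in no earlier assignment.
\item[(I2)] For each wall $w=(y,K)$ and each value $b$ of $y$ used so far, there is a \emph{run} $\rho_{w,b}$ that chooses a profile in $Q_w(t)$ for every $t$. The choices at an assignment and at its $w$-parent have the same restriction to the interface. If $t(y)=b$, the choice at $t$ is the own profile of $t$.
\item[(I3)] If $t=_St'$, then $\tau(t)$ and $\tau(t')$ agree on $\Phi_S$.
\end{itemize}
The $w$-parents make the assignments into a tree. All profiles on the run $\rho_{w,b}$ have the same $y$-label, which is the $y$-label of every $t$ with $t(y)=b$.

We start with one assignment whose label contains $\phi$, and add new assignments $t'$ by two kinds of steps.

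\emph{Witness step.} Given $t$ and $\QE_S\psi\in\tau(t)$, take $\ell'$ from (C2). Let $t'$ have the label $\ell'$, agree with $t$ on $S$, and have new values elsewhere. For every wall $(z,K')$, its parent is $t$ and the interface is $S\cap K'$.

\emph{Product step.} Given $t$, a wall $w=(y,K)$, a set $X\in\cX_w$ and an assignment $u$, put $b:=u(y)$. Take $\ell'$ from (C3) for the profile $\pi:=\rho_{w,b}(t)$. Then $\ell'$ has the same $y$-label as $u$. Let $t'$ have the label $\ell'$, agree with $t$ on $X$, map $y$ to $b$, and have new values elsewhere. For a wall $(z,K')$ with $y\notin K'$, its parent is $t$ and the interface is $X\cap K'$. If $y\in K'$, then $K'$ is disjoint from $X$, because $x\perp y$ for all $x\in X$. In this case the parent is $u$ and the interface is $\{y\}$.

Both steps preserve (I1). For (I2), consider a wall $w'=(z,K')$ and a value $c$ of $z$. If $c\ne t'(z)$, extend the run from the parent to $t'$, which is possible by (I1). If $c=t'(z)$ is new, start with the own profile of $t'$ and extend the run over the whole tree, one edge at a time, again by (I1). If $c=t'(z)$ is old, we must check that the own profile of $t'$ fits the run at the parent. There are three cases.
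\begin{itemize}
\item In a witness step we have $z\in S$. The run at $t$ is the own profile of $t$. Since the labels of $t$ and $t'$ have the same restriction to $S$, their own profiles agree on the interface.
\item In a product step with $z\in X$, all members of $K'$ are below $z$, and $z<y$. So $y\notin K'$ and the parent is $t$. The previous argument applies with $X$ in place of $S$.
\item In a product step with $z=y$, the parent is $t$. If $w'=w$, the profiles agree on $X$ by the choice of $\ell'$. Otherwise the interface is empty, and both profiles have the $y$-label of $u$.
\end{itemize}

For (I3), let $t''$ be an earlier assignment with $t''=_{S'}t'$. In a witness step we have $S'\subseteq S$, and we apply (I3) to $t''$ and $t$. In a product step we have $S'\subseteq Xy$. If $S'\subseteq X$ we argue in the same way, and if $S'=\{y\}$ we use $u$ in place of $t$.

The remaining case is $S'=X'y$ with $\emptyset\ne X'\subseteq X$. By (I1), the assignments with a given value of a variable $x\in K$ form a subtree of the $w$-tree, and all interfaces in this subtree contain $x$. As $t''=_{X'}t$, all interfaces on the path from $t''$ to $t$ contain $X'$. So $\rho_{w,b}(t'')$ and $\pi$ have the same set $p_{X'}$. The first is $\tau(t'')\cap\Phi_{X'y}$, since $t''(y)=b$. The second is $\tau(t')\cap\Phi_{X'y}$, by the choice of $\ell'$. This proves (I3).

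We schedule the steps so that each possible step is eventually taken. The product steps ensure that the resulting team satisfies $\Sigma$. By (I3) we can interpret the relation symbols as prescribed by the labels. An induction on $\psi\in\Phi$ shows that $\psi$ holds at $t$ just if $\psi\in\tau(t)$. For a quantifier, one direction follows from the witness steps, and the other from (C1) and (I3).
\end{proof}

\subsection{Undecidability: connected independent pairs and directed cycles}

A failure of (ii) lets us pass information along a path and so simulate a product of three sets.

\begin{proposition}\label{prop:path}
If (ii) fails, then $\Sat(\LL,\Sigma)$ is undecidable.
\end{proposition}

\begin{proof}
Let $x=u_0,u_1,\dots,u_k=x'$ be a simple path in $B_y$, where $x\perp x'$, and put $u:=u_{k-1}$. We use the vocabulary of $\psi_\cD$ and a new binary symbol $J$. Let $\phi$ say that the following hold at every assignment.
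\begin{enumerate}
\item $\QE_xAxy\land\QE_yA'xy\land\QE_{x'}Bx'y\land\QE_yB'x'y$.
\item $\QE_{xx'}\bigl(\bigwedge_{0<i<k}Ju_{i-1}u_i\land\bigwedge_d(C_dxx'\leftrightarrow C_dux')\bigr)$.
\item $Ju_{i-1}u_i\to(Ru_{i-1}y\leftrightarrow Ru_iy)$, for $0<i<k$ and each $R$ among $A$, $A'$ and the $F'_d$.
\item $\chi(u,x',y)$.
\end{enumerate}
If $\cD$ has a tiling, take the model from Lemma~\ref{lem:three}, interpret $J$ by equality, and use the full team. This satisfies $\phi$ and $\Sigma$.

Conversely, take a model of $\phi$ satisfying $\Sigma$. We show that $\psi_\cD$ holds for the sorts $T(x)$, $T(x')$ and $T(y)$. Its first four conjuncts follow from (1). Let $a$, $a'$ and $b$ be elements of the three sorts. Since $x\perp x'$, formula (2) gives a witness $t$ with $t(x)=a$ and $t(x')=a'$.

Since $u_{i-1}u_i\perp y$, we can apply (3) to the values $t(u_{i-1})$, $t(u_i)$ and $b$. Thus $a$ and $t(u)$ stand in the same relations $A$, $A'$ and $F'_d$ to $b$. By (2) they stand in the same relations $C_d$ to $a'$. Since $ux'\perp y$, formula (4) gives $\chi(t(u),a',b)$, and hence $\chi(a,a',b)$. So $\cD$ has a tiling by Lemma~\ref{lem:three}.
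\end{proof}

A failure of (i) is exploited differently. Each variable on the cycle carries a graph with two kinds of successors. The next variable is used to check that these successors are unique, and commute, up to an equivalence that preserves colours.

\begin{proposition}
If (i) fails, then $\Sat(\LL,\Sigma)$ is undecidable.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:path} we may assume that (ii) holds. Let $y_0\to y_1\to\dots\to y_{m-1}\to y_0$ be a cycle, with indices modulo $m$. Choose $z_i\ne y_i$ with $y_iz_i\perp y_{i+1}$. We have $z_{i+1}\ne y_i$, since otherwise the pair $y_i\perp y_{i+1}$ would be an edge of $B_{y_{i+2}}$. Hence $\{z_i,z_{i+1}\}$ is disjoint from $\{y_i,y_{i+1}\}$.

Let $\cD$ be a domino system. We use unary symbols $C_d$, and binary symbols $A_1$, $A_2$, $B$, $M_\alpha$ for the words $\alpha\in\{\varepsilon,1,2,12,21\}$, and $N_\alpha$ for $\alpha\in\{\varepsilon,1,2\}$. We write $S$ for $M_\varepsilon$. Let $\phi$ say that the following hold at every assignment, for all $i$, all $d\in D$ and $j\in\{1,2\}$. We abbreviate $y_i,z_i,y_{i+1},z_{i+1}$ by $y,z,y',z'$.
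\begin{enumerate}
\item Exactly one of the atoms $C_ey$, $e\in D$, is true, and
\[
C_dy\to\QE_y\Bigl(A_jyz\land\QE_z\bigl(Byz\land\textstyle\bigvee_{(d,d')\in R_j}C_{d'}y\bigr)\Bigr).
\]
\item $\QE_yM_1yy'\land\QE_yM_2yy'\land\QE_y(M_{12}yy'\land M_{21}yy')$.
\item $M_{j\alpha}yy'\land A_jyz\to N_\alpha zy'$ and $N_\alpha zy'\land Byz\to M_\alpha yy'$, whenever these symbols exist.
\item $Syy'\to(C_dy\leftrightarrow C_dy')$, and
\[
Syy'\to\QE_{yy'}\bigl(A_jyz\land A_jy'z'\land\QE_{zz'}(Byz\land By'z'\land Syy')\bigr).
\]
\end{enumerate}

Given a tiling $c$, take the full team over $\N^2$. Let $C_dp$ mean $c(p)=d$, let $A_jpq$ mean $q=p+e_j$, and let $B$ be equality. Let $M_\alpha pq$ and $N_\alpha pq$ mean that $q-p$ is the sum of the vectors $e_j$ for the letters $j$ of $\alpha$. In particular, $S$ is equality. All four conditions hold; for (4) we use that $\{z,z'\}$ is disjoint from $\{y,y'\}$.

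Conversely, take a model of $\phi$ satisfying $\Sigma$. A \emph{node} is a pair $(i,a)$ with $a\in T(y_i)$. Call $(i,a')$ a \emph{$j$-child} of $(i,a)$ if there is $q$ such that $(a,q)$ and $(a',q)$ lie in $T(y_i,z_i)$ and $A_jaq\land Ba'q$ holds. By (1), each node has a colour, and has a $j$-child whose colour is compatible with it according to $R_j$. Let $\approx$ be the least equivalence relation on nodes with $(i,a)\approx(i+1,b)$ whenever $Sab$.

Let $b\in T(y_{i+1})$ and suppose that $M_{j\alpha}ab$ holds. Since $y_iz_i\perp y_{i+1}$, condition (3) gives $M_\alpha a'b$ for every $j$-child $(i,a')$ of $(i,a)$. Together with (2), this has two consequences. All $j$-children of a node are $\approx$-equivalent. Further, all nodes reached from a given node by a $1$-step and then a $2$-step, or by a $2$-step and then a $1$-step, are $\approx$-equivalent.

Now let $(i,a)$ and $(i+1,b)$ be nodes with $Sab$. As $y_i\perp y_{i+1}$, condition (4) applies to $a$ and $b$. So the two nodes have the same colour, and some $j$-child of the first is $\approx$-equivalent to some $j$-child of the second.

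It follows that the colour, and the maps $f_j$ that send a node to any of its $j$-children, are well defined on $\approx$-classes, and that $f_1f_2=f_2f_1$. Fix a class $o$, and give the point $(p_1,p_2)\in\N^2$ the colour of $f_1^{p_1}f_2^{p_2}(o)$. This is a tiling.
\end{proof}

This completes the proof of Theorem~\ref{thm:marginal}.

\section{Classification by decidability: conclusion}

Applying Lemma~\ref{lem:rel} with $\Delta=\Sigma$ transfers both theorems to logics with local independence atoms.

\begin{corollary}
Let $\Delta$ be a set of independence statements.
\begin{enumerate}
\item If all statements in $\Delta$ are saturated, then $\LL[\Delta]$ is decidable if, and only if, $G(\Delta)$ is a forest.
\item If all statements in $\Delta$ are marginal, then $\LL[\Delta]$ is decidable if, and only if, the closure of $\Delta$ under symmetry and subsets is tame.
\end{enumerate}
\end{corollary}

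A Markov network is a graph on $V$, and its teams are those that satisfy the join dependency formed by its maximal cliques. The independence graph is the complement of the network. Thus $\LFD$ is decidable over a Markov network exactly when the complement of the network is a forest. The following table lists some instances of the two theorems.

\begin{center}
\begin{tabular}{lll}
Assumption on the team & $\Sat(\LL,\Sigma)$ & Reason\\\hline
Markov chain on four variables & decidable & forest\\
Markov chain on five variables & undecidable & triangle\\
Markov ring on four variables & decidable & forest\\
Markov ring on five variables & undecidable & cycle of length five\\
all variables pairwise independent & decidable & tame\\
$xx'\perp y$,\ \ $yy'\perp z$ & decidable & tame\\
$xx'\perp y$,\ \ $yy'\perp z$,\ \ $zz'\perp x$ & undecidable & (i) fails\\
$xu\perp y$,\ \ $ux'\perp y$,\ \ $x\perp x'$ & undecidable & (ii) fails
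\end{tabular}
\end{center}

By Lemma~\ref{lem:rel}, every set of statements that implies one of our undecidable sets is undecidable as well. Beyond this, the two theorems do not settle sets that mix the two kinds of statements, or that contain statements of neither kind. Nor do they concern satisfiability in finite models.

\begin{open}
Classify $\Sat(\LL,\Sigma)$ for arbitrary sets $\Sigma$ of conditional independence statements. For which marginal or local independence atoms can dependence atoms be added without losing decidability?
\end{open}

\end{document}
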